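\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks,bookmarks=false]{hyperref}

\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}

\title{Edge mappings of graphs: fixed trees versus free cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m(G,H)$ be the least $n$ for which every mapping $f:E(K_n)\to E(K_n)$ fixes all edges of a copy of $G$ or sends all edges of a copy of $H$ outside that copy. We prove that for every tree $T$ on $k\ge2$ vertices and every $r\ge3$, the number $m(T,K_r)$ exceeds the Ramsey number $(r-1)(k-1)+1$ by at least $\binom{r-1}{2}$ and at most $3\binom{r-1}{2}$. The lower bound is the exact value whenever $k\ge Cr^{13}$ and $\Delta(T)\le k-2r+4$, where $C$ is an absolute constant. For large $k$, this solves a problem of Caro, Patk\'os, Tuza and Vizer for all $k$-vertex trees apart from a number of exceptions bounded in terms of $r$. We also show that the degree condition is best possible up to the coefficient of $r$.
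\end{abstract}

\maketitle

\section{Introduction}

The search for free sets of set mappings goes back to Erd\H os and Hajnal \cite{EH}. Alon and Caro \cite{AC} considered mappings of the edge set of a complete graph into itself. Such a mapping may have fixed points, and this leads to questions of Ramsey type, which were studied systematically by Caro, Patk\'os, Tuza and Vizer \cite{CPTV}. The first theorem of \cite{CPTV} estimates the number of vertices that force a fixed tree or a free clique, and the first open problem there asks for the exact value. The present paper is devoted to this problem.

\subsection{Definitions and notation}
Let $f:E(K_n)\to E(K_n)$. A subgraph $G$ of $K_n$ is
\begin{itemize}
\item \textit{$f$-fixed} if $f(e)=e$ for every $e\in E(G)$, and
\item \textit{$f$-free} if $f(e)\notin E(G)$ for every $e\in E(G)$.
\end{itemize}
We write $m(G,H)$ for the least $n\ge3$ such that every such $f$ has an $f$-fixed copy of $G$ or an $f$-free copy of $H$. (For $n=2$ the identity is the only mapping.)

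As usual, $\alpha$ and $\Delta$ denote independence number and maximum degree, while $N(\cdot)$ and $N[\cdot]$ denote open and closed neighborhoods. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. For a tree $T$ on $k$ vertices put
\[
\alpha'(T):=\min\{\alpha(T-N[c]) : c\in V(T)\}.
\]
This parameter comes from the work of Erd\H os, Faudree, Rousseau and Schelp on tree--star Ramsey numbers; see \cite{EFRS82,EFRS89}. It is zero exactly for stars, and since forests are bipartite,
\begin{equation}\label{eq:alpha}
\alpha'(T)\ge\left\lceil\frac{k-1-\Delta(T)}{2}\right\rceil .
\end{equation}

\subsection{Earlier bounds}
Chv\'atal \cite{Ch} showed that the Ramsey number $R(T,K_r)$ equals $(r-1)(k-1)+1$ for every tree $T$ on $k$ vertices. According to \cite[Theorem 1]{CPTV}, if $T$ satisfies the Erd\H os--S\'os conjecture, then
\[
(r-1)(k-1)+1\le m(T,K_r)\le (r-1)(k-1)+c_r
\]
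with an unspecified constant $c_r$. Moreover, $m(T,K_4)\le 3k+33$, and $m(T,K_3)\le 2k+1$ unless $T\in\{K_2,K_{1,3},P_4\}$, in which case $m(T,K_3)=2k+2$. The Erd\H os--S\'os conjecture has since been proved (Theorem~\ref{ES} below), so these bounds hold for all trees.

Two other parameters of \cite{CPTV}, both concerning mappings without fixed edges, were treated recently by Gishboliner, Jin and Sudakov \cite{GJS} and by Yang \cite{Y}. We know of no improvement of the above bounds on $m(T,K_r)$.

\subsection{Our results}
The first theorem improves the lower bound for all $k$ and $r$, and determines the best possible $c_r$ within a factor of $3$.

\begin{thm}\label{all}
For every tree $T$ on $k\ge2$ vertices and every $r\ge3$,
\[
(r-1)(k-1)+\binom{r-1}{2}+1\ \le\ m(T,K_r)\ \le\ (r-1)(k-1)+3\binom{r-1}{2}+1 .
\]
\end{thm}

For example, $3k+1\le m(T,K_4)\le 3k+7$. The upper bound is attained for $r=3$ by the three trees listed above. Our main result says that for large trees the lower bound is the truth, unless the tree is very close to a star.

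\begin{thm}\label{exact}
There is an absolute constant $C$ such that the following hold for every $r\ge3$ and every tree $T$ on $k\ge Cr^{13}$ vertices.
\begin{enumerate}
\item If $\alpha'(T)\ge r-2$, and in particular if $\Delta(T)\le k-2r+4$, then
\[
m(T,K_r)=(r-1)(k-1)+\binom{r-1}{2}+1 .
\]
\item If $\alpha'(T)<r-2$, then
\[
m(T,K_r)\le (r-1)(k-1)+\binom{r-1}{2}+\binom{r-1-\alpha'(T)}{2}+1 .
\]
\end{enumerate}
\end{thm}

Trees close to a star do behave differently. By the next theorem, the condition $\alpha'(T)\ge r-2$ cannot be relaxed to $\alpha'(T)\ge r-3$ when $r\le5$, and for general $r$ the degree condition cannot be relaxed to $\Delta(T)\le k-\lceil r/2\rceil$.

\begin{thm}\label{near}
Let $T$ be a tree on $k\ge4r^2$ vertices.
\begin{enumerate}
\item Suppose that $3\le r\le5$ and $\Delta(T)\ge k-r+2$, or that $r\ge6$, $(r-2)\mid k$ and $\Delta(T)\ge k-\lceil r/2\rceil$. Then $m(T,K_r)\ge(r-1)(k-1)+\binom{r-1}{2}+2$.
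\item If $r\ge4$, then $m(K_{1,k-1},K_r)\ge(r-1)(k-1)+\binom r2+1$.
\end{enumerate}
\end{thm}

For large $k$, these results settle the case $r=3$, and also the case $r=4$ except for one tree of each order. Let $B_k$ be the broom obtained by attaching $k-4$ new leaves to an end of the four-vertex path.

\begin{corollary}\label{small}
Let $T$ be a tree on $k$ vertices, where $k$ is sufficiently large. Then $m(T,K_3)=2k+1$ if $T$ is a star, and $m(T,K_3)=2k$ otherwise. Furthermore,
\[
m(T,K_4)=\begin{cases}
3k+4&\text{if }\Delta(T)=k-1,\\
3k+2&\text{if }\Delta(T)=k-2,\\
3k+1&\text{if }\Delta(T)\le k-3\text{ and }T\ne B_k,
\end{cases}
\]
and $m(B_k,K_4)\in\{3k+1,3k+2\}$.
\end{corollary}

Stars versus triangles were already considered in \cite{AC}, and that case is included only for completeness.

\subsection{Organization of the paper}
In Section~2 the problem is restated in terms of colored pairs and forbidden triples. Section~3 contains a counting lemma and an embedding lemma. Theorem~\ref{all} is proved in Section~4, and Theorems~\ref{exact} and~\ref{near} and Corollary~\ref{small} in Section~5. Section~6 lists the questions that remain.

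\section{Basic connection with triple systems}

From now on $T$ is a tree on $k$ vertices, $r\ge3$, and
\[
D:=k-1,\qquad q:=r-1 .
\]
A \textit{system} is a complete graph with edges colored red and blue, in which some of the blue edges $e$ are assigned one vertex $\varphi(e)\notin e$ each. We then say that $e$ \textit{points to} $\varphi(e)$, and we call $e+\varphi(e)$ a \textit{forbidden triple}. A vertex set is \textit{admissible} if it contains no red edge and no forbidden triple. An \textit{obstruction} is a system with no red copy of $T$ and no admissible set of size $q+1$. Deleting vertices from an obstruction, together with the assignments that involve them, leaves an obstruction.

\begin{proposition}\label{system}
For $n\ge3$, we have $m(T,K_r)>n$ if and only if there is an obstruction on $n$ vertices.
\end{proposition}

\begin{proof}
Suppose that $f$ has no fixed $T$ and no free $K_r$. Color the fixed edges red and the others blue, and let each blue edge $e$ point to a vertex of $f(e)\setminus e$. Every admissible set spans an $f$-free clique, so this is an obstruction.

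Conversely, take an obstruction on $n$ vertices and extend $\varphi$ arbitrarily to all blue edges. Put $f(e)=e$ for red $e$, and for blue $e$ let $f(e)$ join $\varphi(e)$ to an end of $e$. The fixed edges are the red ones, and a clique containing a red edge or a forbidden triple is not $f$-free. Hence $f$ has no fixed $T$ and no free $K_r$. Deleting vertices from the obstruction gives such a mapping for every order between $3$ and $n$.
\end{proof}

\section{Tools}

The only substantial result that we use without proof is the former Erd\H os--S\'os conjecture. Its proof was found by GPT-6 Astra, and complete accounts are given by Riordan and Scott \cite{RS} and by Wood \cite{W}. We apply it only to the tree $T$ itself.

\begin{thm}[Erd\H os--S\'os theorem \cite{RS,W}]\label{ES}
A graph of average degree greater than $k-2$ contains every tree on $k$ vertices.
\end{thm}

\subsection{Counting admissible sets}
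Given a system, let $\kappa_s$ be the number of admissible $s$-sets, and put $\rho_s:=s\kappa_s/\kappa_{s-1}$ whenever $\kappa_{s-1}>0$. For admissible sets $Q$ and $S$ define
\[
U(Q):=\{v\notin Q: Q+v\text{ is admissible}\},\qquad W(S):=\bigcup_{w\in S}U(S-w).
\]
Let $\kappa'_s$ be the number of $(s+1)$-sets that contain no red edge and exactly one forbidden triple. If that triple is $e+\varphi(e)$, then removing $\varphi(e)$ leaves an admissible $s$-set $S\supseteq e$, and the pair $(S,e)$ determines the original set. Therefore
\begin{equation}\label{eq:one}
\kappa'_s\le\binom s2\kappa_s .
\end{equation}

The next lemma follows the double counting of Moon and Moser \cite{MM} and its hypergraph version due to de Caen \cite{dC}. Inequality \eqref{eq:one} allows us to handle pairs and triples together.

\begin{lemma}\label{count}
Consider a system on $n$ vertices with no red $T$, and let $s\ge1$ satisfy $\kappa_s>0$.
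\begin{enumerate}
\item If $s\ge2$ and $S$ is a uniformly random admissible $s$-set, then
\[
\mathbb E|W(S)|\ge s\rho_s-(s-1)\rho_{s+1}-3\binom s2 .
\]
\item We have $\rho_{s+1}\ge n-sD-3\binom s2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an admissible $s$-set $S$ and a vertex $v$, let $\mu(S,v)$ be the number of $w\in S$ with $v\in U(S-w)$. It equals $1$ if $v\in S$, and $s$ if $v\in U(S)$. In the remaining case $S+v$ is not admissible, and each red edge or forbidden triple in it contains $v$ and all the vertices $w$ just counted. Then $\mu(S,v)\le2$, and equality implies that $S+v$ is counted by $\kappa'_s$ and that $v$ lies in its forbidden triple. Summing over all $S$ and $v$, we obtain
\[
\sum_Q|U(Q)|^2=\sum_{S,v}\mu(S,v)\le\sum_S|W(S)|+(s-1)(s+1)\kappa_{s+1}+3\kappa'_s ,
\]
where $Q$ runs over the admissible $(s-1)$-sets. Since $\sum_Q|U(Q)|=s\kappa_s$, the left-hand side is at least $s\rho_s\kappa_s$ by the Cauchy--Schwarz inequality. Dividing by $\kappa_s$ and using \eqref{eq:one} gives part (1).

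We prove part (2) by induction on $s$. The number $\rho_2$ is the average blue degree, so $\rho_2\ge n-D$ by Theorem~\ref{ES}. For $s\ge2$, part (1), the bound $|W(S)|\le n$ and the induction hypothesis give
\begin{align*}
(s-1)(n-\rho_{s+1})&\le s(n-\rho_s)+3\binom s2\\
&\le s(s-1)D+3s\binom{s-1}2+3\binom s2=(s-1)\left(sD+3\binom s2\right).\qedhere
\end{align*}
\end{proof}

\subsection{Embedding a spanning tree}
The second lemma finds a spanning red copy of $T$ in an almost completely red graph. Results of this kind under a minimum degree condition were proved in \cite{EFRS82}. Here we must also cover a few vertices of very small red degree. The last step of the proof is the switching argument of Sauer and Spencer \cite{SS}.

\begin{lemma}\label{embed}
Let $d,\ell$ be positive integers with $d^2\le\ell$ and $k\ge10^6\ell^2$. Let the vertex set of a red-blue colored $K_k$ be partitioned into $V$ and $Y$, where $|Y|\le\ell$. Let $H$ be the blue graph on $V$, and let $v\in V$. Suppose that
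\begin{enumerate}[(a)]
\item $e(H)\le dk$ and $\Delta(H)\le h:=k/(10^4d)$;
\item every vertex of $Y$ has at least $500d\ell$ red neighbors in $V$, one of which is $v$;
\item $\deg_H(v)\le\min\{d,\alpha'(T)\}$.
\end{enumerate}
Then there is a red copy of $T$.
\end{lemma}

\begin{proof}
Root $T$ at a vertex $c$ of maximum degree. Two degrees in $T$ add up to at most $k$, so every other vertex has degree at most $k/2$. We build an embedding $\psi$ in four steps. Neighborhoods without a subscript are taken in $T$.

\medskip\noindent
\textit{Step 1: covering $N_H[v]$.} There is an independent set $J_0$ in $T-N[c]$ of size $\deg_H(v)$ whose members have degree at most $d$ in $T$. Indeed, if $T-N[c]$ contains at least $d$ leaves of $T$, we choose $J_0$ among them. Otherwise every vertex of $T-N[c]$ has fewer than $d$ children, and $J_0$ exists by (c). Put $\psi(c)=v$ and map $J_0$ onto $N_H(v)$. All unused vertices are now joined to $v$ in red.

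\medskip\noindent
\textit{Step 2: covering $Y$.} If $c$ is adjacent to at least $\ell$ leaves, we map $|Y|$ of them onto $Y$, and the step is finished. Suppose it is not.

Then $T$ has $205\ell$ vertices of degree at most $2$ with pairwise disjoint closed neighborhoods. To see this when $\Delta(T)\ge206\ell$, take one leaf below each child of $c$ that is not itself a leaf. When $\Delta(T)<206\ell$, note that more than $k/2$ vertices have degree at most $2$, and that the ball of radius $2$ around any of them has at most $2\Delta(T)+1\le412\ell$ vertices. So a greedy choice gives at least $k/(824\ell)\ge205\ell$ vertices.

Discard each chosen vertex $y$ for which $N[y]$ meets $N[J_0]+c$. There are at most $1+d(d+1)\le3\ell$ of these. Discard also each $y$ for which the degrees of the vertices in $N(y)$ add up to more than $k/(100\ell)$. There are at most $200\ell$ of these. At least $2\ell$ vertices remain, so we can select a set $J$ of $|Y|$ of them in one class of the bipartition of $T$. In particular, $N(J)$ is independent.

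Map $J$ onto $Y$. For each $y\in J$, map the neighbors of $y$ to unused red neighbors of $\psi(y)$ in $V$ whose degree in $H$ is at most $k/(200\ell)$. This is possible by (b), because at most $400d\ell$ vertices have larger degree in $H$, and at most $1+d+2\ell\le4\ell$ vertices of $V$ are used in Steps 1 and 2.

In both cases we have embedded a set $P_0$ of at most $5\ell$ vertices so that all edges of $T[P_0]$ are red. Its image contains $Y\cup N_H[v]$, and the vertices mapped to $Y$ have all their neighbors in $P_0$. The set $P_1\subseteq P_0$ of vertices mapped to $V-v$ satisfies
\begin{equation}\label{eq:P1}
\sum_{u\in P_1}\deg_T(u)\le d^2+\frac k{100}\le\frac k{50},\qquad
\sum_{u\in P_1}\deg_H(\psi(u))\le dh+\frac k{100}\le\frac k{50}.
\end{equation}

\medskip\noindent
\textit{Step 3: vertices of large degree.} Call a vertex of $T-P_0$ \textit{heavy} if its degree in $T$ exceeds $100d$, and let $P$ consist of $P_0$ and the heavy vertices. Then $|P|\le5\ell+k/50\le k/25$. We embed the heavy vertices one by one, in order of their distance from $c$. At any moment, the \textit{load} of $w\in V$ is the sum of $\deg_T(u)$ over the heavy vertices $u$ already mapped into $N_H(w)$. We call $w$ \textit{overloaded} if its load exceeds $k/50$.

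The next heavy vertex $u$ is mapped to an unused vertex of degree at most $4d$ in $H$ that is not adjacent in $H$ to any overloaded vertex, to any vertex of $\psi(P_1)$, or to the image of the parent of $u$ if that parent is heavy. The total load never exceeds $4d\cdot2k$, so at most $400d$ vertices are overloaded. Hence the number of excluded vertices is at most
\[
\frac k{25}+\frac k2+400dh+\frac k{50}+h<k,
\]
and the choice can be made. At the end all edges of $T[P]$ are red. The load of a vertex stops growing once it is overloaded, so every load is at most $k/50+k/2$.

\medskip\noindent
\textit{Step 4: the remaining vertices.} Extend $\psi$ to a bijection $V(T)\to V\cup Y$ under which as few edges of $T$ as possible are blue. Note that the vertices outside $P$ and all their neighbors are mapped into $V$. Suppose that some edge of $T$ is blue. It has an end $y\notin P$, and $w:=\psi(y)$ lies outside $N_H[v]$.

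We look for a vertex $y'\notin P\cup N[y]$ such that $\psi(y')$ has no $H$-neighbor in $\psi(N(y))$, and no neighbor of $y'$ is mapped into $N_H(w)$. The first requirement excludes at most $100dh=k/100$ vertices. The number excluded by the second is at most the sum of the degrees of the vertices mapped into $N_H(w)$. These vertices do not include $c$, so each of them belongs to $P_1$, is heavy, or has degree at most $100d$. By \eqref{eq:P1} and Step 3, the sum is at most
\[
\frac k{50}+\left(\frac k{50}+\frac k2\right)+100dh=0.55k .
\]
As $|P\cup N[y]|\le k/25+100d+1<0.1k$, a suitable $y'$ exists. Exchanging the images of $y$ and $y'$ makes all edges at these two vertices red and affects no other edge. This contradicts the choice of $\psi$.
\end{proof}

\section{The appearance of $f$-fixed trees or $f$-free cliques: general bounds}

The construction below is related to the grid constructions of F\"uredi \cite{F} and of Conlon, Fox and Sudakov \cite{CFS} for set mappings, with the chords of a polygon in place of grid points. The marking argument is the one behind Perles' theorem on zigzag paths in convex geometric graphs; see \cite{FJKMV}.

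\begin{proof}[\textbf{Proof of Theorem \ref{all}}]
For the upper bound, consider an obstruction on $n$ vertices, and let $s\le q$ be the largest size of an admissible set. Then $\rho_{s+1}=0$, so Lemma~\ref{count}(2) gives
\begin{equation}\label{eq:upper}
n\le sD+3\binom s2\le qD+3\binom q2 .
\end{equation}
Now apply Proposition~\ref{system}.

For the lower bound we construct an obstruction on $qD+\binom q2$ vertices. Take disjoint sets $V_i$ of size $D$ for $i\in\mathbb Z_q$, and a further vertex $z_{ij}=z_{ji}$ for each pair of distinct $i,j\in\mathbb Z_q$. The edges inside the sets $V_i$ are red and all others are blue, so there is no red $T$. Put $\sigma(u)=\{i\}$ for $u\in V_i$, and $\sigma(z_{ij})=\{i,j\}$. For $i\ne j$, let $[i,j)$ be the cyclic interval $\{i,i+1,\dots,j-1\}$. We let $uv$ point to $z_{ij}$ whenever
\begin{equation}\label{eq:rule}
i\in\sigma(u)\subseteq[i,j)\qquad\text{and}\qquad j\in\sigma(v)\subseteq[j,i).
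\end{equation}
In this situation $\sigma(u)$ and $\sigma(v)$ are disjoint, so $uv$ is blue and $z_{ij}\notin\{u,v\}$. Moreover, in the cyclic order on $\sigma(u)\cup\sigma(v)$, the only elements whose predecessor belongs to the other set are $i$ and $j$. Thus $uv$ points to at most one vertex, and we have defined a system.

Let $S$ be admissible. For each $i$, list the elements of $V_i$ followed by $z_{i,i+1},z_{i,i+2},\dots,z_{i,i-1}$, and mark the first member of $S$ on this list, if there is one. Since $|S\cap V_i|\le1$, a vertex of $S\cap V_i$ is always marked. If some $z_{ij}\in S$ were unmarked, then the vertices $u$ and $v$ marked for $i$ and $j$ would precede it on their lists. They would then satisfy \eqref{eq:rule}, and $S$ would contain a forbidden triple. So every member of $S$ is marked, and $|S|\le q$.
\end{proof}

\section{The appearance of $f$-fixed trees or $f$-free cliques: exact values}

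\subsection{Results about large trees}
Throughout this subsection $\delta>0$ is a sufficiently small absolute constant, and
\[
k\ge\delta^{-5}r^{13},\qquad \eps:=\delta/q^2,\qquad \ell:=\lceil q^5/\delta^2\rceil,\qquad d:=5q^2 .
\]
The constants in the $O$-notation are absolute and do not depend on $\delta$. Observe that $d^2\le\ell$, $k\ge10^6\ell^2$, $\eps D\le k/(10^4d)$, $q^3/D\le\eps$ and $q^3\ell^2/D=O(\delta)$.

As is customary for Ramsey problems on large trees (see, for instance, \cite{EFRS89,L}), we first show that the red graph is close to a union of $q$ cliques. Deriving this from Lemma~\ref{count} keeps the errors polynomial in $q$.

\begin{lemma}\label{stab}
The vertex set of an obstruction on $n$ vertices, where $qD\le n\le qD+q^2$, can be partitioned into classes $V_1,\dots,V_q$ and a set $X$ so that the following hold.
\begin{enumerate}[(i)]
\item $|X|\le\ell$, and $\bigl||V_i|-D\bigr|\le\ell$ for every $i$.
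\item There are at most $dD$ blue edges inside classes, and $O(q^3D)$ red edges between different classes.
\item Each vertex of a class has at most $\eps D$ blue neighbors in its own class, has at most $\eps D$ red neighbors in the other classes, and lies in at most $\eps D^2$ forbidden triples.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\kappa_{q+1}=0$, and $\kappa_q>0$ by the first inequality in \eqref{eq:upper}. Let $S$ be a uniformly random admissible $q$-set. The two parts of Lemma~\ref{count} give
\begin{equation}\label{eq:W}
\mathbb E|W(S)|\ge q\left(D-3\binom{q-1}2\right)-3\binom q2\ge qD-2q^3 .
\end{equation}

For an admissible $(q-1)$-set $Q$, let $b(Q)$ be the number of blue edges in $U(Q)$. If $vv'$ is such an edge, then $Q+v+v'$ contains no red edge but is not admissible. Its forbidden triples all have the form $\{w,v,v'\}$ with $w\in Q$. For at most $(q-1)|U(Q)|$ of the edges $vv'$, an edge from $Q$ to one end of $vv'$ points to the other end. For each of the remaining ones, $vv'$ is the only edge of $Q+v+v'$ that points into this set. Such a set is counted by $\kappa'_q$ and determines both $vv'$ and $Q$. Using \eqref{eq:one}, we get
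\[
\sum_Qb(Q)\le(q-1)q\kappa_q+\kappa'_q\le3\binom q2\kappa_q .
\]
For nonempty $U(Q)$, let $\beta(Q):=2b(Q)/|U(Q)|$ be the average blue degree inside $U(Q)$. Put $\beta^*(S):=\sum_{w\in S}\beta(S-w)$. Each $Q$ lies in exactly $|U(Q)|$ admissible $q$-sets, so $\mathbb E\beta^*(S)\le3q(q-1)$. By \eqref{eq:W}, we can therefore fix $S=\{w_1,\dots,w_q\}$ with
\[
qD-|W(S)|+(q+1)\beta^*(S)\le5q^3 .
\]
Theorem~\ref{ES}, applied to the red graph on $U(S-w_i)$, gives $|U(S-w_i)|\le D+\beta(S-w_i)$. Hence $|W(S)|\le qD+\beta^*(S)$, and it follows that
\[
\beta^*(S)\le5q^2\qquad\text{and}\qquad|W(S)|\ge qD-5q^3 .
\]

Partition $W(S)$ into sets $U_i\subseteq U(S-w_i)$. The preceding bounds give $D-10q^3\le|U_i|\le D+5q^2$ and $n-|W(S)|\le6q^3$. Since $|U(S-w_i)|\le2D$, the sets $U_i$ contain at most $\beta^*(S)D\le dD$ blue edges in total. By convexity, the number of red edges inside them is at least
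\[
\frac{|W(S)|^2}{2q}-\frac n2-dD\ge\frac{qD^2}2-O(q^3D).
\]
By Theorem~\ref{ES}, there are at most $nD/2\le qD^2/2+q^2D/2$ red edges altogether. So only $O(q^3D)$ red edges join different sets $U_i$.

Finally, obtain $V_i$ from $U_i$ by removing the vertices that violate (iii) with respect to $U_1,\dots,U_q$, and let $X$ be the set of vertices in no $V_i$. There are at most $\binom n2=O(q^2D^2)$ forbidden triples, so we remove $O(q^3/\eps)=O(\delta\ell)$ vertices in all. As $\delta$ is small, (i)--(iii) follow.
\end{proof}

The idea of the next proof is as follows. Lemma~\ref{embed} shows that vertices in excess of $qD$ force blue edges inside the classes or at $X$. The cliques created by these edges must be destroyed by edges between the classes, and there are only about $\binom q2D^2$ such edges.

\begin{proof}[\textbf{Proof of Theorem \ref{exact}}]
Take $C=\delta^{-5}$ and $a:=\min\{\alpha'(T),q-1\}$. In view of \eqref{eq:alpha}, Proposition~\ref{system} and the lower bound in Theorem~\ref{all}, both parts follow once we show that there is no obstruction on $qD+x$ vertices, where
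\begin{equation}\label{eq:x}
x:=\binom q2+\binom{q-a}2+1\le q^2 .
\end{equation}
Suppose that there is one. Take the partition given by Lemma~\ref{stab}, and write $n_i:=|V_i|\ge D/2$.

\medskip\noindent
\textit{Step 1: there is no red $T$.} Let $X_i$ be the set of vertices of $X$ with at least $600d\ell$ red neighbors in $V_i$. For $v\in V_i$, let $Y_v$ be the set of red neighbors of $v$ in $X_i$, let $b(v)$ be the number of blue neighbors of $v$ in $V_i$, and put
\[
\gamma(v):=n_i+|Y_v|-D\le2\ell .
\]
We claim that
\begin{equation}\label{eq:local}
\gamma(v)\ge1\quad\Longrightarrow\quad\gamma(v)\le b(v)-a .
\end{equation}
Suppose instead that $\gamma(v)\ge1$ and $b(v)\le\gamma(v)-1+a$. Remove $\gamma(v)-1$ vertices other than $v$ from $V_i$, taking blue neighbors of $v$ for as long as there are any, and call the remaining set $V$. Then $|V|+|Y_v|=k$, the vertex $v$ has at most $a$ blue neighbors in $V$, and every vertex of $Y_v$ has at least $500d\ell$ red neighbors in $V$. Condition (a) of Lemma~\ref{embed} holds by (ii) and (iii). That lemma, with $Y=Y_v$, yields a red $T$. This contradiction proves \eqref{eq:local}.

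Let $A_i:=\{v\in V_i:\gamma(v)\ge1\}$ and $\theta_i:=|A_i|/n_i$. Denote by $b_i$ and $b'_i$ the numbers of blue edges inside $V_i$ and inside $A_i$, respectively, so that $\sum_{v\in A_i}b(v)\le b_i+b'_i$. For $z\in X$, let $p_i(z)$ be the proportion of vertices of $V_i$ joined to $z$ in red. Averaging $\gamma(v)$ over $V_i$ and using \eqref{eq:local}, we obtain
\[
n_i-D+\sum_{z\in X_i}p_i(z)\le\frac{b_i+b'_i}{n_i}-a\theta_i .
\]
The sum of $p_i(z)$ over all $i$ and all $z\in X\setminus X_i$ is $O(qd\ell^2/D)=O(\delta)$. Since $x=|X|+\sum_i(n_i-D)$, it follows that
\begin{equation}\label{eq:excess}
x\le\sum_{z\in X}\Bigl(1-\sum_ip_i(z)\Bigr)+\sum_i\frac{b_i}{n_i}+\sum_i\frac{b'_i}{n_i}-a\sum_i\theta_i+O(\delta).
\end{equation}

\medskip\noindent
\textit{Step 2: there is no admissible $(q+1)$-set.} An edge between $V_i$ and $V_j$, where $i\ne j$, is called a \textit{cross edge} and is given the weight $1/(n_in_j)$. The total weight is $\binom q2$. Choose $v_i\in V_i$ uniformly and independently for $1\le i\le q$, and put $R:=\{v_1,\dots,v_q\}$. There are $O(q^3D)$ red cross edges and $O(q^2D^2)$ forbidden triples, so $R$ fails to be admissible with probability $O(q^3/D)$.

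For $z\in X$, let $\omega(z)$ be the total weight of the cross edges that point to $z$. The set $R+z$ is never admissible. So if $R$ is admissible, then some $zv_i$ is red, or some $zv_i$ points to a vertex $v_j$, or some $v_iv_j$ points to $z$. These three events have probability at most $\sum_ip_i(z)$, $2q/D$ and $\omega(z)$, respectively. Hence
\begin{equation}\label{eq:costz}
1-\sum_ip_i(z)\le\omega(z)+O(q^3/D).
\end{equation}

Next let $e=uu'$ be a blue edge inside $V_i$. Say that a cross edge \textit{serves} $e$ if it contains one end of $e$ and points to the other, and let $\omega(e)$ be the total weight of the cross edges serving $e$. The set $(R-v_i)\cup e$ is never admissible. So if $R$ is admissible, then one of the following happens:
\begin{itemize}
\item there is a red edge between $e$ and $R-v_i$;
\item one end of $e$ forms a forbidden triple with two vertices of $R-v_i$;
\item $e$ points to a vertex of $R-v_i$;
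\item $uv_j$ or $u'v_j$ serves $e$ for some $j\ne i$.
\end{itemize}
By (iii), the first two events have probability $O(\eps)$. The third has probability at most $2/D$, and the fourth at most $n_i\omega(e)$. Thus $1\le n_i\omega(e)+O(\eps)$, which gives
\begin{equation}\label{eq:coste}
\frac1{n_i}\le(1+O(\eps))\,\omega(e).
\end{equation}

\medskip\noindent
\textit{Step 3: adding up the weights.} A cross edge points to at most one vertex, and at most one of its ends is in the same class as that vertex. So it contributes to at most one of the quantities $\omega(z)$ and $\omega(e)$. Summing \eqref{eq:costz} and \eqref{eq:coste}, and recalling that $\eps q^2=\delta$ and $\ell q^3/D=O(\delta)$, we get
\[
\sum_{z\in X}\Bigl(1-\sum_ip_i(z)\Bigr)+\sum_i\frac{b_i}{n_i}\le\binom q2+O(\delta).
\]
A cross edge that serves an edge inside $A_i$ has an end in $A_i$. Summing \eqref{eq:coste} over the blue edges inside the sets $A_i$ only, we therefore get
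\[
\sum_i\frac{b'_i}{n_i}\le\sum_{i<j}(\theta_i+\theta_j-\theta_i\theta_j)+O(\delta).
\]
Substituting both estimates into \eqref{eq:excess} gives $x\le\binom q2+\Phi+O(\delta)$, where
\[
\Phi:=\sum_{i<j}(\theta_i+\theta_j-\theta_i\theta_j)-a\sum_i\theta_i .
\]
The function $\Phi$ is affine in each $\theta_i$, so its maximum on $[0,1]^q$ is attained at a $0$--$1$ vector. At a vector with $s$ ones its value is $\sum_{i=1}^s(q-a-i)\le\binom{q-a}2$. Consequently $x\le\binom q2+\binom{q-a}2+O(\delta)$, which contradicts \eqref{eq:x} when $\delta$ is small enough.
\end{proof}

\subsection{Results about trees close to a star}
If $\Delta(T)$ is close to $k$, then a class can have more than $D$ vertices at the price of only a few blue edges at each vertex. The next two constructions exploit this.

\begin{proof}[\textbf{Proof of Theorem \ref{near}}]
To prove part (1), put $p:=r-2$. Take disjoint sets $A=\mathbb Z_{k+p}$, $V_1,\dots,V_p$ and $Z$, where $|V_i|=D$ and $Z$ has one vertex $z_{ij}=z_{ji}$ for each pair of distinct $i,j\in\{1,\dots,p\}$. The number of vertices is $qD+q+\binom{q-1}2=qD+\binom q2+1$.

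For $u\in A$, let $\pi_1(u),\dots,\pi_p(u)$ be the elements $u+p,\dots,u+2p-1$ in some order. If $p\le3$, the order is arbitrary. If $p\ge4$, then $p$ divides $|A|$, and we choose the order so that $\pi_i(u)\equiv i\pmod p$. The edge $u\pi_i(u)$ is colored blue and is said to have \textit{type} $i$. Since $|A|\ge6p$, these edges form a $2p$-regular triangle-free graph. The other edges inside $A$, and all edges inside $Z$ or inside a set $V_i$, are red. Edges between different sets are blue, with the exceptions described below.

An edge $uw$ with $u\in A$ and $w\in V_i$ points to $\pi_i(u)$, and an edge between $V_i$ and $V_j$ points to $z_{ij}$. Fix a tournament on $\{1,\dots,p\}$ with all out-degrees at most $\lfloor p/2\rfloor$, and at each vertex of positive out-degree call one outgoing arc \textit{special}. For every arc $i\to j$ we do the following.
\begin{itemize}
\item If the arc is special, then all edges of type $i$ point to $z_{ij}$.
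\item If it is not special, which can happen only for $p\ge4$, then $z_{ij}$ is joined in red to all $u\in A$ with $u\equiv i\pmod p$.
\item In either case, every blue edge $z_{ij}u$ with $u\in A$ points to $\pi_j(u)$.
\end{itemize}
No edge has been assigned two vertices. These rules ensure that no admissible set contains $z_{ij}$ together with an edge of type $i$ or $j$.

An admissible set $S$ has at most two vertices in $A$, at most one in $Z$, and at most one in each $V_i$. If it contains an edge of type $i$, then it misses $V_i$. If it contains $z_{ij}$, then it misses $V_i$ or $V_j$. If it contains both an edge of $A$ and a vertex of $Z$, then the two missed sets are different, by the previous paragraph. In all cases $|S|\le p+1=q$.

The sets $V_i$ are red components that are too small to contain $T$. A vertex of $Z$ has red degree at most $|Z|+|A|/4<k/2$. A vertex of $A$ has red degree $k-1-p=k-r+1$ if $p\le3$, and at most
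\[
k-1-p+\lfloor p/2\rfloor-1=k-1-\lceil r/2\rceil
\]
if $p\ge4$. All these degrees are smaller than $\Delta(T)$. So the system is an obstruction, and part (1) follows from Proposition~\ref{system}.

\medskip
To prove part (2), take disjoint sets $V_i$ of size $D+2$ for $i\in\mathbb Z_q$, and a set $Z$ with one vertex $z_{ij}$ for each pair of distinct, non-consecutive elements of $\mathbb Z_q$. As $q\ge3$, the number of vertices is $qD+2q+\binom q2-q=qD+\binom r2$. In each $V_i$, color a Hamiltonian cycle blue and all other edges red. Orient these cycles and write $u^+$ for the successor of $u$. Edges inside $Z$ are red, and edges between different sets are blue. All red degrees are at most $k-2$, so there is no red $K_{1,k-1}$.

For $u\in V_i$ and $w\in V_{i+1}\cup Z$, let $uw$ point to $u^+$. For non-consecutive $i$ and $j$, let the edges between $V_i$ and $V_j$ point to $z_{ij}$. An admissible set containing $z_{ij}$ has no other vertex in $Z$, has at most one vertex in each class, and misses $V_i$ or $V_j$. An admissible set disjoint from $Z$ has at most two vertices in each class, and if it has two in $V_i$, then it misses $V_{i+1}$. In both cases its size is at most $q$, so this system is an obstruction too.
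\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{small}}]
We have $\alpha'(T)\le1$ if and only if $T-N[c]$ is empty, a single vertex or a single edge for some $c$. Thus $\alpha'(T)=0$ for the star, $\alpha'(T)=1$ for $B_k$ and for the tree with $\Delta(T)=k-2$, and $\alpha'(T)\ge2$ otherwise. The upper bounds now follow from Theorem~\ref{exact}, and the lower bounds from Theorems~\ref{all} and~\ref{near}.
\end{proof}

\section{Closing remarks}

For fixed $r$ and large $k$, Theorem~\ref{exact}(1) leaves out only trees with a vertex of degree at least $k-2r+5$, and the number of these is bounded in terms of $r$. We have not determined $m(T,K_r)$ for all of them. For large stars and $r\ge4$, the difference $m(T,K_r)-R(T,K_r)$ lies between $\binom r2$ and $2\binom{r-1}2$, and these bounds agree only when $r=4$.

\begin{problem}
For large $k$, find $m(B_k,K_4)$, and find $m(K_{1,k-1},K_r)$ when $r\ge5$.
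\end{problem}

Theorem~\ref{exact} needs some lower bound on $k$, as the value $m(P_4,K_3)=10$ from \cite{CPTV} shows. We did not try to optimize the exponent $13$.

\begin{problem}
How large must $k$ be, in terms of $r$, for Theorem~\ref{exact}(1) to hold?
\end{problem}

At the other end of the range, Proposition~\ref{system} shows that the case $k=2$ is the set mapping problem of Erd\H os and Hajnal for pairs, where the quadratic order of magnitude is due to Spencer \cite{Sp} and F\"uredi \cite{F}. Theorem~\ref{all} gives $\binom r2+1\le m(K_2,K_r)\le r+3\binom{r-1}2$. In this case the upper bound also follows from de Caen's bound on Tur\'an numbers \cite{dC}.

\begin{problem}
Does $m(K_2,K_r)/r^2$ converge, and if so, to which point of $[1/2,3/2]$?
\end{problem}

\end{document}
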